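\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}

\newcommand{\dist}[1]{|#1|_{\mathbf T}}
\newcommand{\toD}{\stackrel{\mathrm D}{\rightarrow}}

\title{Gaussian fluctuations generated by irrational rotations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $y_n$ be the ergodic sums, over the rotation by an irrational $\alpha$, of the function equal to $1$ on one half of the circle and to $-1$ on the other.
Huveneers proved that, for $\alpha$ of constant type, the sum of largest variance among $y_0,\dots,y_n$ is asymptotically Gaussian, with variance of order $\ln n$.
We give a short, self-contained proof.
Almost all of the variance is carried by a lacunary set of frequencies, and on this set the moments can be counted directly.
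We also give a short proof of the companion result: for every irrational $\alpha$, the variables $y_{n_j}/\sqrt j$ have a Gaussian limit along some increasing sequence $(n_j)$.
\end{abstract}

\section{Introduction}

A rotation of the circle has none of the mixing from which central limit theorems are usually derived.
Consider nevertheless a walk on the integers that steps up or down according to the half circle visited by an orbit of the rotation.
If the orbit starts at a random point and the walk is observed at suitable times, its position is asymptotically Gaussian.
This is due to Huveneers \cite{huv}, and the aim of this note is to prove it more simply.

The proof of the main result of \cite{huv} cuts the sum according to the Ostrowski expansion of the time and establishes decorrelation inequalities for the pieces.
These are fed into an abstract central limit theorem, which rests on a fourth moment bound and a decomposition into long and short blocks.
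Conze and Le Borgne \cite{clb} developed the same method. They treat other functions and some angles with unbounded partial quotients, and they obtain a rate of convergence, which we do not.
Conze, Isola and Le Borgne \cite{cil} used an approximation by lacunary series when the partial quotients are unbounded, and referred to the decorrelation method for the bounded case.
We will see that lacunary series handle the bounded case as well, provided that the sum is cut in frequency rather than in time.

We work on $\mathbf T=\mathbf R/\mathbf Z$ with the Lebesgue probability measure, and $\|\cdot\|$ is the norm of $\mathrm L^2(\mathbf T)$.
Let $\psi=1$ on $[0,1/2[$ and $\psi=-1$ on $[1/2,1[$. For $\alpha\in\mathbf R-\mathbf Q$, put $y_0=0$ and
\[
y_n(x)=\sum_{k=0}^{n-1}\psi(x+k\alpha)\qquad(n\ge1).
\]
Let $z_n$ be the first of the functions $y_0,\dots,y_n$ whose norm equals $\max_{m\le n}\|y_m\|$.
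We write $\mathrm G(1)$ for the standard normal law and $\toD$ for convergence in distribution.
The next three statements are those of \cite{huv}, with the same numbers.

\begin{Proposition}\label{every}
For every irrational $\alpha$, there are integers $0<n_1<n_2<\cdots$ such that $y_{n_j}/\sqrt j\toD\mathrm G(1)$.
\end{Proposition}

Let $\dist x$ be the distance from $x$ to $\mathbf Z$, and let $q_0=1\le q_1<q_2<\cdots$ be the denominators of the convergents of $\alpha$.
We recall (see \cite{khi}) that consecutive denominators are coprime, that $q_{i+2}\ge q_{i+1}+q_i$, and that
\begin{equation}\label{cf}
\frac1{q_i+q_{i+1}}\le\dist{q_i\alpha}\le\frac1{q_{i+1}}\qquad(i\ge1).
\end{equation}
The number $\alpha$ is of \emph{constant type} if there is $c>0$ such that
\begin{equation}\label{type}
w(k):=|k|\,\dist{k\alpha}\ge c\qquad\text{for every integer }k\ne0.
\end{equation}
Here is the main result.

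\begin{Proposition}\label{main}
If $\alpha$ is of constant type, then $z_n/\|z_n\|\toD\mathrm G(1)$ as $n\to\infty$.
In addition, there are $\epsilon,\mathrm C>0$ such that $\epsilon\sqrt j\le\|z_n\|\le\mathrm C\sqrt j$ whenever $j\ge1$ and $q_j\le n<q_{j+1}$.
\end{Proposition}

\begin{Corollary}\label{growth}
Let $\alpha$ be of constant type. If $y_{n_j}/(\sigma_j\sqrt j)\toD\mathrm G(1)$ and $\inf_j\sigma_j>0$, then there is $\kappa>0$ such that $n_j\ge e^{\kappa j}$ for all large $j$.
\end{Corollary}

The idea behind Proposition \ref{main} is the following.
The $k$-th Fourier coefficient of $z_n$ is at most $1/w(k)$ in modulus.
Keeping only the frequencies with $w(k)\le M$ loses a fraction $O(1/M)$ of the variance as $n\to\infty$.
If $0<k<k'$ are two such frequencies, then (\ref{type}), applied to their \emph{difference}, gives $c\le(k'-k)\,2M/k$, that is, $k'/k\ge1+c/(2M)$.
So what remains is a lacunary trigonometric sum.
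Applied to sums of several frequencies, the same inequality gives all the moments.

Several ingredients have a history.
The central limit theorem for lacunary sums is due to Salem and Zygmund \cite{sz}, and the method of moments is a classical approach to it (see \cite{erd}); we prove the case that we need.
Restricting a discrepancy to its resonant frequencies goes back to Kesten \cite{kes}; see the survey \cite{df}.
A truncation similar to ours appears in Levin's central limit theorem for algebraic lattices \cite{lev}, whose proof uses the $S$-unit theorem and linear forms in logarithms.
The spacing argument of Lemma \ref{count} is standard, and a form of it is used in \cite{huv}.
The lower bound on the variance by averaging over time is due to Isola \cite{iso} (see also \cite{cil}).
Finally, Lemma \ref{conv} uses the known principle that almost invariant functions of an ergodic system are asymptotically independent of any fixed function \cite{eag,fl}.

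Section \ref{sec2} contains the proof of Proposition \ref{every}, and is not used afterwards.
Section \ref{sec3} treats the lacunary sums, and Section \ref{sec4} deduces Proposition \ref{main} and Corollary \ref{growth}.

We write $e(x)=e^{2i\pi x}$ and $\hat u(k)=\int_0^1u(x)e(-kx)\,\mathrm dx$.
Positive constants depending only on $\alpha$ are all denoted by $\mathrm C$.

\section{Proof of Proposition \ref{every}}\label{sec2}

Let $\mu_n$ be the law of $y_n$.
Infinitely many denominators $q=q_i$ are odd, because consecutive ones are coprime.
For such $q$, the function $y_q$ has mean zero and takes odd integer values.
Moreover $|y_q|\le4$: by the Denjoy--Koksma inequality \cite{her}, the ergodic sum at time $q_i$ of a function of mean zero is bounded by its total variation.
We may therefore fix a sequence of odd denominators $q\to\infty$ along which $\mu_q$ converges to a law $\nu$ on $\{\pm1,\pm3\}$.
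This law has mean zero and variance $v\ge1$.

\begin{Lemma}\label{conv}
For each fixed $n$, the law $\mu_{n+q}$ converges weakly to $\mu_n*\nu$ along this sequence.
\end{Lemma}
\emph{Proof.}
Fix $\lambda\in\mathbf R$ and let $g_q=e^{i\lambda y_q}$.
Since $\dist{q\alpha}\to0$, the function
\[
y_q(x+\alpha)-y_q(x)=\psi(x+q\alpha)-\psi(x)
\]
tends to $0$ in $\mathrm L^2$. Hence
$|e(k\alpha)-1|\,|\hat g_q(k)|\le\|g_q(\cdot+\alpha)-g_q\|\to0$, and so $\hat g_q(k)\to0$ for every $k\ne0$.
As $|g_q|=1$, it follows that $g_q$ converges weakly in $\mathrm L^2$ to the constant $\lim\hat g_q(0)=\int e^{i\lambda t}\,\mathrm d\nu(t)$.
On the other hand, $e^{i\lambda y_n(\cdot+q\alpha)}\to e^{i\lambda y_n}$ in norm. Therefore
\[
\int_0^1e^{i\lambda y_{n+q}}\,\mathrm dx=\int_0^1g_q(x)\,e^{i\lambda y_n(x+q\alpha)}\,\mathrm dx
\ \longrightarrow\ \int e^{i\lambda t}\,\mathrm d\nu(t)\int_0^1e^{i\lambda y_n}\,\mathrm dx.\quad\square
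\]

\noindent\emph{Proof of Proposition \ref{every}.}
Let $\mathcal A$ be the set of probability measures that are weak limit points of $\mu_n$ as $n\to\infty$.
This set is closed, and it contains $\nu$ and all the $\mu_n*\nu$.
Convolution with $\nu$ is weakly continuous, so it maps $\mathcal A$ into itself. Thus $\nu^{*r}\in\mathcal A$ for every $r\ge1$.

We can then choose $0<n_1<n_2<\cdots$ such that the characteristic functions of $\mu_{n_j}$ and $\nu^{*\lceil j/v\rceil}$ differ by at most $1/j$ on $[-1,1]$.
Fix $\lambda\in\mathbf R$ and evaluate both at $\lambda/\sqrt j$.
The second tends to $e^{-\lambda^2/2}$, by the central limit theorem for independent variables of law $\nu$. Hence so does the first. $\square$

\section{Central Limit Theorem}\label{sec3}

From now on $\alpha$ satisfies (\ref{type}). For $M>0$ and $n\ge2$, let
\[
\Lambda_n(M)=\{k\in\mathbf Z:\ 0<|k|\le n^2,\ w(k)\le M\}.
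\]

\begin{Proposition}\label{clt}
Fix $M,\delta>0$. Let $f_n$ be real trigonometric polynomials with frequencies in $\Lambda_n(M)$.
Suppose that $|\hat f_n(k)|\le1/c$ for all $k$ and $n$, and that $\|f_n\|^2\ge\delta\ln n$ for large $n$.
Then $f_n/\|f_n\|\toD\mathrm G(1)$.
\end{Proposition}

We first count the frequencies.

\begin{Lemma}\label{count}
For all $K,M>0$, at most $3M/c$ integers $k\in[K,2K[$ satisfy $w(k)\le M$.
\end{Lemma}
\emph{Proof.}
If $M<c$ there are none.
Otherwise, the corresponding points $k\alpha\in\mathbf T$ lie within $M/K$ of $0$, and by (\ref{type}) their mutual distances are at least $c/K$.
So there are at most $1+2M/c\le3M/c$ of them. $\square$

\medskip
\noindent\emph{Proof of Proposition \ref{clt}.}
Fix an integer $p\ge1$, and write $L=\ln n$, $\Lambda=\Lambda_n(M)$ and $a_k=\hat f_n(k)$.
In this proof, the constants in $O(\cdot)$ depend only on $c$, $M$ and $p$.
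By Lemma \ref{count}, $\Lambda$ has $O(L)$ elements.
We have
\begin{equation}\label{moment}
\int_0^1f_n^p\,\mathrm dx=\sum_{\substack{k_1,\dots,k_p\in\Lambda\\k_1+\dots+k_p=0}}a_{k_1}\cdots a_{k_p},
\end{equation}
and each term is $O(1)$.

Consider a tuple in this sum, rearranged so that $|k_1|\le\dots\le|k_p|$.
Let $s_0=0$ and $s_i=k_1+\dots+k_i$. For $1\le i<p$, we have $|s_i|\le p|k_i|$.
Since also $s_i=-(k_{i+1}+\dots+k_p)$, we have $\dist{s_i\alpha}\le pM/|k_{i+1}|$.
Multiplying these two bounds and using (\ref{type}), we find that
\begin{equation}\label{key}
s_i\ne0\quad\Longrightarrow\quad|k_i|\le|k_{i+1}|\le\frac{p^2M}{c}\,|k_i|.
\end{equation}
So, once $k_1,\dots,k_i$ are chosen, there are $O(L)$ choices for $k_{i+1}$ if $s_i=0$, and by (\ref{key}) and Lemma \ref{count} only $O(1)$ choices if $s_i\ne0$.
Consequently, there are $O(L^r)$ tuples for which exactly $r$ of the numbers $s_0,\dots,s_{p-1}$ vanish.

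Now $s_0=s_p=0$, and two consecutive $s_i$ cannot both vanish, since $0\notin\Lambda$.
Hence $r\le p/2$, with equality only if $p$ is even and $s_0=s_2=\dots=s_p=0$.
If $p$ is odd, (\ref{moment}) is therefore $O(L^{(p-1)/2})$.
If $p=2h$, all but $O(L^{h-1})$ of the tuples in (\ref{moment}) are permutations of some $(l_1,-l_1,\dots,l_h,-l_h)$ with $0<l_1\le\dots\le l_h$.
Those in which two of the $l_i$ coincide also number $O(L^{h-1})$.
Each choice of $0<l_1<\dots<l_h$ in $\Lambda$ gives exactly $p!$ tuples, and $a_{-l}=\overline{a_l}$. Thus
\begin{align*}
\int_0^1f_n^p\,\mathrm dx
&=p!\sum_{0<l_1<\dots<l_h}|a_{l_1}|^2\cdots|a_{l_h}|^2+O(L^{h-1})\\
&=\frac{p!}{h!}\Big(\sum_{l>0}|a_l|^2\Big)^h+O(L^{h-1})
=\frac{p!}{2^h\,h!}\,\|f_n\|^p+O(L^{h-1}).
\end{align*}
Dividing by $\|f_n\|^p\ge(\delta L)^{p/2}$, we see that every moment of $f_n/\|f_n\|$ tends to the corresponding moment of $\mathrm G(1)$.
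The normal law is determined by its moments, so this implies convergence in distribution (\cite{bil}, Theorem 30.2). $\square$

\section{Proof of Proposition \ref{main} and Corollary \ref{growth}}\label{sec4}

One has $\hat\psi(k)=2/(i\pi k)$ for odd $k$, and $\hat\psi(k)=0$ for even $k$.
Hence $\hat y_m(0)=0$ and, for $k\ne0$,
\begin{equation}\label{fourier}
\hat y_m(k)=\hat\psi(k)\,\frac{1-e(mk\alpha)}{1-e(k\alpha)},
\qquad
|\hat y_m(k)|\le\min\Big(\frac m{|k|},\frac1{w(k)}\Big).
\end{equation}
Here and below we use $4\dist x\le|1-e(x)|\le2\pi\dist x$.

\begin{Lemma}\label{upper}
Let $n\ge2$, $m\le n$ and $M>0$. Then
\[
\sum_{k\notin\Lambda_n(M)}|\hat y_m(k)|^2\le\frac{\mathrm C\ln n}{M}+2.
\]
In particular, $\|y_m\|^2\le\mathrm C\ln n$.
\end{Lemma}
\emph{Proof.}
By (\ref{fourier}), the frequencies $|k|>n^2$ contribute at most $2\sum_{k>n^2}n^2/k^2\le2$.
The range $1\le k\le n^2$ is covered by at most $\mathrm C\ln n$ intervals $[K,2K[$.
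In each of them, group the integers according to the value of $i\ge0$ for which $2^iM<w(k)\le2^{i+1}M$. Lemma \ref{count} gives
\[
\sum_{\substack{K\le k<2K\\w(k)>M}}\frac1{w(k)^2}\le\sum_{i\ge0}\frac{3\cdot2^{i+1}M/c}{(2^iM)^2}=\frac{12}{cM}.
\]
Negative frequencies contribute the same amount, and the first claim follows from (\ref{fourier}).
For the second, take $M=c/2$, so that $\Lambda_n(M)$ is empty. $\square$

\begin{Lemma}\label{lower}
If $n\ge q_j$, then $\|z_n\|^2\ge j/200$.
\end{Lemma}
\emph{Proof.}
Let $k=q_i$ be odd, with $1\le i\le j-2$. There are at least $(j-3)/2$ such $k$, because no two consecutive denominators are even.
By (\ref{cf}), $w(k)\le1$ and $\dist{k\alpha}\ge1/q_{i+2}\ge1/n$.
The first inequality gives $|\hat\psi(k)|/|1-e(k\alpha)|\ge\pi^{-2}$.
The second gives $|\sum_{m=0}^{n-1}e(mk\alpha)|\le2/|1-e(k\alpha)|\le n/2$. Therefore
\[
\frac1n\sum_{m=0}^{n-1}|\hat y_m(k)|^2\ge\frac1{\pi^4n}\sum_{m=0}^{n-1}\big(2-2\,\mathrm{Re}\,e(mk\alpha)\big)\ge\frac1{\pi^4}.
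\]
Summing over these $k$, we get $\|z_n\|^2\ge\frac1n\sum_{m=0}^{n-1}\|y_m\|^2\ge(j-3)/(2\pi^4)$.
Since also $\|z_n\|\ge\|y_1\|=1$, it follows that $j\le(3+2\pi^4)\|z_n\|^2\le200\|z_n\|^2$. $\square$

\medskip
\noindent\emph{Proof of Proposition \ref{main}.}
By (\ref{cf}) and (\ref{type}), $q_{i+1}\le q_i/c$ for $i\ge1$.
So, if $j\ge1$ and $q_j\le n<q_{j+1}$, then $\ln n\le\mathrm Cj$.
Lemmas \ref{upper} and \ref{lower} now give the bounds $\epsilon\sqrt j\le\|z_n\|\le\mathrm C\sqrt j$ (the case $n=1$ being trivial).
They also give $\|z_n\|^2\ge(\ln n)/\mathrm C$ for $n\ge q_1$.

Fix $M$, and let $f_n(x)=\sum_{k\in\Lambda_n(M)}\hat z_n(k)e(kx)$.
This function is real, and its coefficients are bounded by $1/c$ in view of (\ref{fourier}).
By Lemma \ref{upper},
\begin{equation}\label{error}
\limsup_{n\to\infty}\frac{\|z_n-f_n\|}{\|z_n\|}\le\frac{\mathrm C}{\sqrt M}.
\end{equation}
If $M$ is large enough, we thus have $\|f_n\|\ge\|z_n\|/2$ for large $n$, and Proposition \ref{clt} shows that $f_n/\|f_n\|\toD\mathrm G(1)$.
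The $\mathrm L^2$ distance between $z_n/\|z_n\|$ and $f_n/\|f_n\|$ is at most $2\|z_n-f_n\|/\|z_n\|$.
Hence, by (\ref{error}), for every $\lambda\in\mathbf R$,
\[
\limsup_{n\to\infty}\Big|\int_0^1e^{i\lambda z_n/\|z_n\|}\,\mathrm dx-e^{-\lambda^2/2}\Big|\le\frac{\mathrm C|\lambda|}{\sqrt M}.
\]
The left-hand side does not depend on $M$, so it is zero. $\square$

\medskip
\noindent\emph{Proof of Corollary \ref{growth}.}
The second moment is lower semicontinuous under convergence in distribution, so $\|y_{n_j}\|^2\ge\sigma_j^2j/2$ for large $j$.
In particular $n_j\ge2$ for large $j$, and Lemma \ref{upper} gives $\sigma_j^2j/2\le\mathrm C\ln n_j$. $\square$

\medskip
\noindent\emph{Remark.}
The exact form of $\psi$ was needed in this section only for Lemma \ref{lower}.
Let $\alpha$ be of constant type, and let $\psi$ be any real function of mean zero with $\sup_k|k\hat\psi(k)|<\infty$, for instance of bounded variation.
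After multiplying $\psi$ by a constant, we may assume that (\ref{fourier}) holds.
The same proof then shows that $y_n/\|y_n\|\toD\mathrm G(1)$ along every sequence $n\to\infty$ on which $\|y_n\|^2/\ln n$ stays away from zero.
For quantitative results of this kind, see \cite{clb}.

\end{document}
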